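\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{font=\normalfont,label=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\e}{\varepsilon}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\sh}{\mathbin{\#}}
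\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Var}{Var}

\title{Haagerup $C^k$ functions and the exact regularity\\
required for functional calculus calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a symmetrically normed ideal $\cI$ of a unital $C^*$-algebra $\cA$ and a self-adjoint $a\in\cA$, and consider the map $b\mapsto f(a+b)-f(a)$ on the self-adjoint part of $\cI$.
Nikitopoulos proved that this map is Fr\'echet $C^k$, whatever $(\cA,\cI,a)$ may be, if the $k^{\text{th}}$ divided difference of $f$ lies in the projective tensor power of $C(J)$ for every compact interval $J$.
I determine exactly which functions satisfy this conclusion: the projective tensor power must be replaced by the Haagerup tensor power.
For every $k\geq2$, the new class is strictly larger.
In fact, its generic member violates the projective condition on every interval, even when integral decompositions with Borel factors are allowed.
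I also find the exact class for each individual nonzero closed ideal, and in particular for each unital $C^*$-algebra.
It is $C^k(\R)$ in the subhomogeneous case and the Haagerup class in every other case.

\medskip
\noindent\textbf{Keywords:} lexicographic functional calculus, Haagerup tensor product, symmetrically normed ideal, higher Fr\'echet derivatives, Grothendieck's inequality

\medskip
\noindent\textbf{MSC (2020):} 47A60, 47L20, 26E15 (Primary); 46L07, 46B28 (Secondary)
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cA$ be a unital $C^*$-algebra, and let $\cI$ be a \textbf{symmetrically normed ideal} of $\cA$.
This means that $\cI$ is a two-sided ideal with a complete norm $\norm{\cdot}_{\cI}$ such that, for some constant $C_{\cI}$,
\[
\norm{x}\leq C_{\cI}\norm{x}_{\cI}\quad\text{and}\quad\norm{axb}_{\cI}\leq\norm{a}\,\norm{x}_{\cI}\norm{b}\qquad(a,b\in\cA,\ x\in\cI).
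\]
Examples include the Schatten classes and all closed ideals; the latter always carry the norm of $\cA$.
The subscript ``sa'' indicates the self-adjoint part.
Throughout, $k\geq1$ is an integer.
Call a continuous function $f\colon\R\to\C$ \textbf{$\boldsymbol{C^k}$ on $\boldsymbol{\cI}$} if, for every $a\in\cA_{\sa}$, the formula
\[
f_{a,\cI}(b)\coloneqq f(a+b)-f(a)\qquad(b\in\cI_{\sa})
\]
defines a map into $\cI$ that is $k$ times continuously Fr\'echet differentiable for $\norm{\cdot}_{\cI}$.
For $\cI=\cA$, this says that $a\mapsto f_{\cA}(a)\coloneqq f(a)$ is a $C^k$ map from $\cA_{\sa}$ to $\cA$.

Such derivatives are governed by the \textbf{divided differences}
\begin{equation}\label{eq.dd}
f^{[k]}(\bl)=\int_{\Delta_k}f^{(k)}(\mathbf{t}\cdot\bl)\dd\mathbf{t}\qquad\big(f\in C^k(\R),\ \bl=(\lambda_0,\ldots,\lambda_k)\in\R^{k+1}\big),
\end{equation}
where $\Delta_k$ is the standard simplex with its uniform measure of mass $1/k!$.
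To substitute noncommuting elements into them, E.~A.~Nikitopoulos \cite{N26} developed \textbf{lexicographic functional calculus} (\textbf{LFC}).
For a compact interval $J$ and a tuple $\ba=(a_0,\ldots,a_k)$ of self-adjoint elements with spectra in $J$, it is defined on the algebraic tensor power $C(J)^{\otimes(k+1)}$ by linearity and
\[
(g_0\otimes\cdots\otimes g_k)(\ba)\sh b\coloneqq g_0(a_0)\,b_1\,g_1(a_1)\cdots b_k\,g_k(a_k)\qquad\big(b=(b_1,\ldots,b_k)\in\cI^k\big).
\]
Let $\alpha=(\alpha_{r,m})$ be a family of possibly infinite norms on the spaces $C([-r,r]^m)$, finite on polynomials and uniform for $m=1$.
It \textbf{controls polynomial LFC in $\boldsymbol{\cI}$} if
$\norm{P(\ba)\sh b}_{\cI}\leq C_{\cI}^{m-2}\alpha_{r,m}(P)\prod_l\norm{b_l}_{\cI}$
whenever $P$ is a polynomial in $m\geq2$ variables and $\max_l\norm{a_l}\leq r$.
Let $C_\alpha^k(\R)$ consist of the $f\in C^k(\R)$ that are limits of polynomials for the seminorms $g\mapsto\alpha_{r,j+1}(g^{[j]})$, where $r>0$ and $0\leq j\leq k$.
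The main theorem of \cite{N26} and its principal corollaries read as follows.

\begin{theorem}[{Nikitopoulos \cite[\S4.2]{N26}}]\label{thm.known}
If $\alpha$ controls polynomial LFC in $\cI$, then every $f\in C_\alpha^k(\R)$ is $C^k$ on $\cI$.
In particular, $f$ is $C^k$ on $\cI$ in each of these cases:
\begin{enumerate}
\item $\cA$ is commutative or finite dimensional, and $f\in C^k(\R)$;
\item $f\in VC^k(\R)$, the space obtained from the projective tensor norms;
\item $\cI=\cA$ and $f\in NC^k(\R)$, the space obtained from the integral projective tensor norms with bounded Borel factors.
\end{enumerate}
\end{theorem}

The matrix case goes back to Yu.~L.~Daletskii and S.~G.~Krein \cite{DK}.
One has $VC^k(\R)\subseteq NC^k(\R)$, and both spaces contain the Besov class treated by V.~V.~Peller \cite{Peller06}.
Item (iii) first appeared in \cite{N23} and is extended in \cite{N26} to certain ideals of von Neumann algebras.
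All these conditions are sufficient ones.
The aim of this paper is to find the condition that is also necessary.

\subsection{Motivation from the first derivative}

For $k=1$, the operator-norm theory is well understood through the work of Peller \cite{Peller85}, J.~Arazy, T.~J.~Barton, and Y.~Friedman \cite{ABF}, G.~K.~Pedersen \cite{Ped00}, and E.~Kissin and V.~S.~Shulman \cite{KS04,KS06}, and I claim no novelty there.
The first derivative is a Schur multiplier with symbol $f^{[1]}$, so its norm is a Haagerup tensor norm.
Grothendieck's inequality makes that norm equivalent to the projective norm, which in turn gives estimates in every ideal.

For $k\geq2$, multilinear Schur multipliers are still described by Haagerup norms, as K.~Juschenko, I.~G.~Todorov, and L.~Turowska showed in \cite{JTT}; see also \cite{Coine}.
Grothendieck's inequality, however, fails in three variables; see \cite[\S20]{Pisier} and \cite{BP}.
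This raises two questions.
First, does the Haagerup norm still give estimates in every ideal?
A.~B.~Aleksandrov and Peller \cite{AP} found that Haagerup integrands lack some of the Schatten-class mapping properties of projective ones.
Second, does the failure of Grothendieck's inequality show up among divided differences, which are very special tensors?
Both answers turn out to be yes.

\subsection{Framework and results}

Let $E\subseteq\R$ be finite and $\varphi\colon E^{k+1}\to\C$.
Write $\norm{\varphi}_{\wedge,E}$ for the norm of $\varphi$ in the projective tensor power of $\ell^\infty(E)$.
The \textbf{Haagerup norm} of $\varphi$ is
\[
\norm{\varphi}_{h,E}\coloneqq\inf\Bigg\{\prod_{l=0}^k\max_{x\in E}\norm{A_l(x)}:\varphi(\bl)=A_0(\lambda_0)A_1(\lambda_1)\cdots A_k(\lambda_k)\text{ on }E^{k+1}\Bigg\},
\]
where the $A_l$ take values in finite matrices of compatible sizes, $A_0$ in rows and $A_k$ in columns.
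For an arbitrary $S\subseteq\R$, define $\norm{\varphi}_{\wedge,S}$ and $\norm{\varphi}_{h,S}$ in $[0,\infty]$ by taking suprema over finite $E\subseteq S$.

\begin{definition}
Let $HC(\R^{k+1})$ be the set of functions $\varphi$ on $\R^{k+1}$ that, for each compact interval $J$, can be approximated by polynomials in $\norm{\cdot}_{h,J}$.
The space of \textbf{Haagerup $\boldsymbol{C^k}$ functions} is
\[
HC^k(\R)\coloneqq\big\{f\in C^k(\R):f^{[k]}\in HC(\R^{k+1})\big\}.
\]
It carries the seminorms $\norm{f}_{k,r}+\norm{f^{[k]}}_{h,[-r,r]}$ for $r>0$, where $\norm{f}_{k,r}\coloneqq\max_{j\leq k}\sup_{[-r,r]}|f^{(j)}|$.
\end{definition}

The condition says precisely that $f^{[k]}\in C(J)\otimes_h\cdots\otimes_hC(J)$ for every $J$; see subsection \ref{subsec.norms}.
In subsection \ref{subsec.LFC}, I extend LFC to $HC(\R^{k+1})$ in every symmetrically normed ideal.
Recall that a $C^*$-algebra is \textbf{subhomogeneous} if the dimensions of its irreducible representations have a finite upper bound.

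\begin{theorem}[Exact regularity]\label{thm.main}
For a continuous $f\colon\R\to\C$, the following are equivalent.
\begin{enumerate}
\item $f\in HC^k(\R)$.
\item $f$ is $C^k$ on every symmetrically normed ideal of every unital $C^*$-algebra.
\item $f$ is $C^k$ on at least one closed ideal that is not subhomogeneous, e.g., on $\cI=\cA=B(\ell^2)$.
\item $f\in C^k(\R)$, and
\begin{equation}\label{eq.local}
\lim_{\delta\searrow0}\big\|f^{[k]}-f^{(k)}(x)/k!\big\|_{h,[x-\delta,x+\delta]}=0\qquad(x\in\R).
\end{equation}
\end{enumerate}
When they hold, for every $(\cA,\cI)$, every $a\in\cA_{\sa}$, and all $b,b_1,\ldots,b_k\in\cI_{\sa}$,
\begin{equation}\label{eq.formula}
D^kf_{a,\cI}(b)[b_1,\ldots,b_k]=\sum_{\pi\in S_k}f^{[k]}(a+b,\ldots,a+b)\sh[b_{\pi(1)},\ldots,b_{\pi(k)}].
\end{equation}
\end{theorem}

Grothendieck's inequality gives $HC^1(\R)=VC^1(\R)$.
At every higher order, Theorem \ref{thm.main} is a strict improvement of Theorem \ref{thm.known}(ii)--(iii), already for $\cI=\cA=B(\ell^2)$.

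\begin{theorem}[Strictness]\label{thm.strict}
Let $k\geq2$.
All $f$ outside a meager subset of the Fr\'echet space $HC^k(\R)$ satisfy $\norm{f^{[k]}}_{\wedge,J}=\infty$ for every nondegenerate interval $J$.
For such an $f$, the function $f^{[k]}$ has no integral projective decomposition on any cube $J^{k+1}$.
In particular,
\[
VC^k(\R)\subseteq NC^k(\R)\subsetneq HC^k(\R).
\]
\end{theorem}

The next result completes Theorem \ref{thm.known}(i).
It shows that, as the $C^*$-algebra varies, only two classes of functions ever occur.

\begin{theorem}[Dichotomy]\label{thm.dichotomy}
Let $\cI$ be a nonzero closed ideal of $\cA$, e.g., $\cI=\cA$.
The set of functions that are $C^k$ on $\cI$ equals $C^k(\R)$ if $\cI$ is subhomogeneous.
Otherwise, it equals $HC^k(\R)$, which is a proper subspace of $C^k(\R)$.
\end{theorem}

For a single ideal that is not closed, the Haagerup condition need not be necessary.
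There I characterize a uniform version of smoothness (Theorem \ref{thm.fixed}), which contains the first assertion of Theorem \ref{thm.known} for every $\alpha$.

Section \ref{sec.prelim} gathers facts about tensor norms and proves a Cauchy--Schwarz inequality in symmetrically normed ideals.
Section \ref{sec.LFC} answers the two questions raised above, in Theorems \ref{thm.control} and \ref{thm.gap}.
Section \ref{sec.app} deduces the three theorems just stated.

\section{Preliminaries}\label{sec.prelim}

\subsection{The Haagerup and projective norms}\label{subsec.norms}

The following elementary properties will be used freely.
One has $\sup_{S^{k+1}}|\varphi|\leq\norm{\varphi}_{h,S}\leq\norm{\varphi}_{\wedge,S}$.
Both quantities are suprema of norms of finite-dimensional restrictions.
They therefore obey the triangle inequality, for integrals as well as sums, and are lower semicontinuous under pointwise convergence.
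Multiplication by the indicator of a product set increases neither of them, and $\norm{\cdot}_{\wedge,S}$ is submultiplicative.
Finally, an \textbf{integral projective decomposition} $\varphi(\bl)=\int\prod_l\varphi_l(\lambda_l,\sigma)\,\rho(\mathrm{d}\sigma)$ on $S^{k+1}$ is one for which the right-hand side below is finite, and it yields
\begin{equation}\label{eq.ipd}
\norm{\varphi}_{\wedge,S}\leq\int\prod_{l=0}^k\sup_{x\in S}|\varphi_l(x,\sigma)|\,\rho(\mathrm{d}\sigma).
\end{equation}
In particular, $NC^k(\R)\subseteq HC^k(\R)$.

Two substantial theorems are needed as well.

\begin{fact}\label{fact}
Let $E\subseteq\R$ be finite.
\begin{enumerate}
\item {\rm(Grothendieck; see \cite[\S2]{Pisier})} There is a universal constant $K_G$ such that $\norm{\psi}_{\wedge,E}\leq K_G\norm{\psi}_{h,E}$ for all $\psi\colon E^2\to\C$.
\item {\rm(Christensen--Sinclair \cite{CS}, Paulsen--Smith \cite{PS})} Each linear functional of norm at most one for $\norm{\cdot}_{h,E}$ has the form
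\[
g_0\otimes\cdots\otimes g_k\mapsto\langle\rho_0(g_0)T_1\rho_1(g_1)\cdots T_k\rho_k(g_k)\xi,\zeta\rangle,
\]
with unital $*$-representations $\rho_l$ of $\ell^\infty(E)$, contractions $T_l$ between the representation spaces, and vectors $\xi,\zeta$ of norm at most one.
\end{enumerate}
\end{fact}

For a self-adjoint matrix $c$, let $P_\lambda^c\coloneqq1_{\{\lambda\}}(c)$.
The next lemma is a finite-dimensional form of one direction of the description of multipliers in \cite{JTT}.

\begin{lemma}\label{lem.matrix}
Let $E\subseteq\R$ be finite and $\varphi\colon E^{k+1}\to\C$.
There are finite-dimensional Hilbert spaces $H_0,\ldots,H_k$, self-adjoint $c_l\in B(H_l)$ with spectra in $E$, and contractions $T_l\colon H_l\to H_{l-1}$ with
\[
\norm{\varphi}_{h,E}\leq\Bigg\|\sum_{\bl\in E^{k+1}}\varphi(\bl)\,P_{\lambda_0}^{c_0}T_1P_{\lambda_1}^{c_1}\cdots T_kP_{\lambda_k}^{c_k}\Bigg\|.
\]
\end{lemma}

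\begin{proof}
Apply Fact \ref{fact}(ii) to a norming functional of $\varphi$.
Put $H_k\coloneqq\rho_k(\ell^\infty(E))\xi$ and, recursively, $H_{l-1}\coloneqq\operatorname{span}\rho_{l-1}(\ell^\infty(E))T_lH_l$.
These spaces are finite dimensional and invariant under the respective representations.
Restrict $T_l$ and $c_l\coloneqq\rho_l(\mathrm{id}_E)$ to $H_l$.
\end{proof}

\begin{lemma}[Direct sums]\label{lem.sum}
If $\varphi(\bl)=\sum_vA_0^v(\lambda_0)\cdots A_k^v(\lambda_k)$ is a finite sum of matrix factorizations on $S^{k+1}$, then
\[
\norm{\varphi}_{h,S}\leq\sup_{x\in S}\Big(\sum_v\norm{A_0^v(x)}^2\Big)^{1/2}\Bigg(\prod_{l=1}^{k-1}\sup_{v,\,x\in S}\norm{A_l^v(x)}\Bigg)\sup_{x\in S}\Big(\sum_v\norm{A_k^v(x)}^2\Big)^{1/2}.
\]
In particular, if finitely many sets $S_v\subseteq S$ are disjoint and $\varphi_v$ vanishes off $S_v^{k+1}$, then $\norm{\sum_v\varphi_v}_{h,S}\leq\max_v\norm{\varphi_v}_{h,S_v}$.
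\end{lemma}

\begin{proof}
Concatenate the rows, concatenate the columns, and arrange the middle factors block diagonally.
For the second assertion, fix a finite $E\subseteq S$, and factor $\varphi_v$ on $E\cap S_v$.
Rescale so that the middle factors are contractions and the outer factors have equal maxima, extend all factors by zero, and apply the first assertion.
\end{proof}

I also need the standard Fourier estimate, which costs one derivative; compare \cite[\S4.1]{N26}.
For functions of one variable, $\norm{\cdot}_{\wedge,S}$ means the uniform norm.

\begin{lemma}\label{lem.fourier}
For $j\geq0$ and $r>0$, there is a constant $C$ such that $\norm{g^{[j]}}_{\wedge,[-r,r]}\leq C\norm{g}_{j+1,r+1}$ for all $g\in C^{j+1}(\R)$.
\end{lemma}

\begin{proof}
Multiply $g$ by a fixed smooth cutoff that equals one near $[-r,r]$ and is supported in $[-r-1,r+1]$.
Write the product as $\int e^{i\xi x}\gamma(\xi)\dd\xi$.
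The Cauchy--Schwarz inequality and Plancherel's theorem give $\int(1+|\xi|)^j|\gamma(\xi)|\dd\xi\leq C\norm{g}_{j+1,r+1}$.
By \eqref{eq.dd},
\[
g^{[j]}(\bl)=\int_{\R}\int_{\Delta_j}(i\xi)^j\gamma(\xi)\prod_{l=0}^je^{i\xi t_l\lambda_l}\dd\mathbf{t}\dd\xi\qquad\big(\bl\in[-r,r]^{j+1}\big).
\]
Now use \eqref{eq.ipd}.
\end{proof}

To pass from finite sets to a compact interval $J$, I use \textbf{interpolation}.
Let $E\subseteq J$ be finite and contain the endpoints.
For $\varphi\in C(J)^{\otimes(k+1)}$, let $\varphi_E$ be obtained by piecewise affine interpolation from $E$ in each variable.
Interpolating the factors turns any matrix factorization or projective decomposition of $\varphi|_{E^{k+1}}$ into one of $\varphi_E$, with continuous factors having the same maxima.
As the mesh of $E$ tends to zero, each factor in a fixed finite representation of $\varphi$ is approximated uniformly.
Hence $\varphi_E\to\varphi$ in the projective norm, and
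\begin{equation}\label{eq.interp}
\norm{\varphi_E(\ba)\sh b-\varphi(\ba)\sh b}_{\cI}\to0\qquad(b\in\cI^k).
\end{equation}
It also follows that $\norm{\cdot}_{h,J}$ and $\norm{\cdot}_{\wedge,J}$ agree on $C(J)^{\otimes(k+1)}$ with the usual Haagerup and projective tensor norms.

\subsection{Symmetrically normed ideals}

A nonclosed ideal of a $C^*$-algebra need not be hereditary, and singular values are not available.
Nevertheless, the following inequality holds.
Its proof adapts H.~Kosaki's integral proof of the arithmetic--geometric mean inequality \cite{Kosaki}.

\begin{proposition}[Cauchy--Schwarz inequality]\label{prop.CS}
If $x_1,\ldots,x_m,y_1,\ldots,y_n\in\cI$ and $B=(B_{ij})\in\mathrm{M}_{m,n}(\cA)$, then
\[
\Big\|\sum_{i,j}x_iB_{ij}y_j\Big\|_{\cI}\leq\Big\|\sum_ix_ix_i^*\Big\|_{\cI}^{1/2}\,\norm{B}\,\Big\|\sum_jy_j^*y_j\Big\|_{\cI}^{1/2}.
\]
\end{proposition}

\begin{proof}
Put $X\coloneqq\sum x_ix_i^*$, $Y\coloneqq\sum y_j^*y_j$, and $Z\coloneqq\sum x_iB_{ij}y_j$; all three lie in $\cI$.
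For $\e>0$, let $K\coloneqq X+\e$, $L\coloneqq Y+\e$, and $W\coloneqq K^{-1/2}ZL^{-1/2}$.
The row $(K^{-1/2}x_i)_i$ and the column $(y_jL^{-1/2})_j$ are contractions, so $\norm{W}\leq\norm{B}$.

Since $\int_{\R}e^{ist}(\cosh\pi t)^{-1}\dd t=1/\cosh(s/2)$, one has $\sqrt{uv}=\frac{u+v}{2}\int_{\R}(u/v)^{it}(\cosh\pi t)^{-1}\dd t$ for $u,v>0$.
Consequently,
\[
Z=K^{1/2}WL^{1/2}=\frac12\int_{\R}K^{it}(KW+WL)L^{-it}\,\frac{\mathrm{d}t}{\cosh\pi t}.
\]
(In a faithful representation, the second equality is immediate for positive invertible operators with finite spectra, and it extends to $K$ and $L$ by norm approximation.)
Multiplying by the contractions $e\coloneqq XK^{-1}$ and $e'\coloneqq YL^{-1}$ gives
\[
eZe'=\frac12\int_{\R}K^{it}(XWe'+eWY)L^{-it}\,\frac{\mathrm{d}t}{\cosh\pi t}.
\]
Here a bounded continuous $\cI$-valued function is integrated against a probability measure, so
\[
\norm{eZe'}_{\cI}\leq\tfrac12\big(\norm{X}_{\cI}+\norm{Y}_{\cI}\big)\norm{B}.
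\]
Next, $\norm{(1-e)x_i}^2\leq\norm{\e^2K^{-1}XK^{-1}}\leq\e$, and likewise $\norm{y_j(1-e')}^2\leq\e$.
Therefore,
\[
\norm{Z-eZe'}_{\cI}\leq\norm{(1-e)Z}_{\cI}+\norm{Z(1-e')}_{\cI}\leq\sqrt{\e}\sum_{i,j}\norm{B_{ij}}\big(\norm{y_j}_{\cI}+\norm{x_i}_{\cI}\big).
\]
Letting $\e\searrow0$ yields $\norm{Z}_{\cI}\leq\frac12(\norm{X}_{\cI}+\norm{Y}_{\cI})\norm{B}$.
To finish, replace $x_i$ by $sx_i$ and $y_j$ by $y_j/s$, and take the infimum over $s>0$.
\end{proof}

\section{Haagerup lexicographic functional calculus}\label{sec.LFC}

\subsection{Construction in an arbitrary ideal}\label{subsec.LFC}

The idea is to separate the two ends of a factorization with Proposition \ref{prop.CS}.
Each end then involves only two variables, where Grothendieck's inequality applies.

\begin{theorem}\label{thm.control}
Let $J$ be a compact interval, and let $a_0,\ldots,a_k\in\cA_{\sa}$ have spectra in $J$.
Then
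\[
\norm{\varphi(\ba)\sh b}_{\cI}\leq K_G\,C_{\cI}^{k-1}\norm{\varphi}_{h,J}\prod_{l=1}^k\norm{b_l}_{\cI}\qquad\big(\varphi\in C(J)^{\otimes(k+1)},\ b\in\cI^k\big).
\]
\end{theorem}

\begin{proof}
By \eqref{eq.interp}, it is enough to prove this bound for $\varphi_E(\ba)\sh b$.
If $k=1$, interpolation and Fact \ref{fact}(i) give $\norm{\varphi_E(\ba)\sh b}_{\cI}\leq\norm{\varphi}_{\wedge,E}\norm{b}_{\cI}\leq K_G\norm{\varphi}_{h,J}\norm{b}_{\cI}$.

Let $k\geq2$.
Interpolate a factorization of $\varphi|_{E^{k+1}}$ to obtain $\varphi_E(\bl)=A_0(\lambda_0)\cdots A_k(\lambda_k)$, and write $N_l\coloneqq\max_J\norm{A_l}=\max_E\norm{A_l}$.
Since $*$-homomorphisms are completely contractive, the $\cA$-valued matrix $A_l(a_l)$ has norm at most $N_l$.
Define
\[
x_i\coloneqq A_{0,i}(a_0)\,b_1,\qquad B\coloneqq A_1(a_1)\,b_2\,A_2(a_2)\cdots b_{k-1}\,A_{k-1}(a_{k-1}),\qquad y_j\coloneqq b_k\,A_{k,j}(a_k),
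\]
where $b_l$ multiplies a matrix entrywise and $B=A_1(a_1)$ if $k=2$.
Then $\varphi_E(\ba)\sh b=\sum x_iB_{ij}y_j$, and
\[
\norm{B}\leq C_{\cI}^{k-2}\prod_{l=1}^{k-1}N_l\prod_{l=2}^{k-1}\norm{b_l}_{\cI}.
\]
The function $\psi(s,t)\coloneqq A_0(s)A_0(t)^*$ satisfies $\norm{\psi}_{h,J}\leq N_0^2$ and $\sum x_ix_i^*=\psi(a_0,a_0)\sh(b_1b_1^*)$.
By the case $k=1$,
\[
\Big\|\sum_ix_ix_i^*\Big\|_{\cI}\leq K_GN_0^2\norm{b_1b_1^*}_{\cI}\leq K_GC_{\cI}N_0^2\norm{b_1}_{\cI}^2.
\]
In the same way, $\norm{\sum y_j^*y_j}_{\cI}\leq K_GC_{\cI}N_k^2\norm{b_k}_{\cI}^2$.
Apply Proposition \ref{prop.CS}, and take the infimum over factorizations.
\end{proof}

\begin{definition}[Haagerup LFC]\label{def.LFC}
Given $\varphi\in HC(\R^{k+1})$, choose polynomials $P_n$ with $\norm{\varphi-P_n}_{h,J}\to0$ for every compact interval $J$.
For $\ba\in\cA_{\sa}^{k+1}$ and $b\in\cI^k$, put $\varphi(\ba)\sh b\coloneqq\lim_nP_n(\ba)\sh b$.
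\end{definition}

By Theorem \ref{thm.control}, the limit exists in $\cI$, does not depend on the choice of $(P_n)$, and obeys the same estimate.
In the language of \cite{N26}, the Haagerup norms in two or more variables, multiplied by $K_G$, control polynomial LFC in every symmetrically normed ideal.

For Schatten classes, the splitting into a row, a matrix, and a column and the resulting bounds are found in \cite{AP}.
The negative results there are consistent with Theorem \ref{thm.control} because here \emph{both} outer insertions belong to $\cI$.
This is all that differentiation along $\cI$ requires.

\subsection{Comparison with the projective norm}\label{subsec.gap}

Fix $k\geq2$ in this subsection.
Its goal is to show that Grothendieck's inequality fails for divided differences.

\begin{theorem}\label{thm.gap}
For each $M\in\N$, there is a rational function $f$ without real poles such that
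\[
\norm{f^{[k]}}_{h,\R}\leq1\quad\text{and}\quad\norm{f^{[k]}}_{\wedge,[-6,6]}\geq2^{-k-11}\sqrt{M}.
\]
\end{theorem}

The proof has two stages.
The first produces a function $F$ whose divided difference has a factorization with outer factors that are small \emph{on average}, together with a functional that is large on $F^{[k]}$ and is dominated by variances.
The second places copies of $F$ along a tree.
A stopping rule turns the average bound into a uniform one, and orthogonality of martingale differences keeps the sum of the functionals bounded.

\begin{lemma}[Building block]\label{lem.block}
For each $M\in\N$, there exist a rational function $F$ without real poles, a bounded function $w\colon\R\to(0,\infty)$, a probability measure $\mu$ on a finite set $\Lambda\subseteq[-3,3]$, and a linear functional $\tau$ on the functions on $\Lambda^{k+1}$ with the following properties.
\begin{enumerate}
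\item $F^{[k]}=\sum_{j=1}^Mc_j\,r_j^{\otimes(k+1)}$ with $c_j\in\C$ and $r_j\in C_0(\R)$.
\item $F^{[k]}(\bl)=A_0(\lambda_0)\cdots A_k(\lambda_k)$ on $\R^{k+1}$, where $\norm{A_0(x)}^2\leq w(x)$, $\norm{A_k(x)}^2\leq w(x)$, and $\prod_{l=1}^{k-1}\sup_{\R}\norm{A_l}\leq12$.
\item $w$ is continuous at the points of $\Lambda$, tends to zero at infinity, and satisfies $\int w\dd\mu\leq1$.
\item $\tau(u^{\otimes(k+1)})=0$ if $u$ is constant or supported at one point.
Moreover, if $|u_l|\leq1$ for all $l$, then $|\tau(u_0\otimes\cdots\otimes u_k)|\leq6\sum_{l=0}^2\Var_\mu(u_l)$.
\item $|\tau(F^{[k]})|\geq2^{-k}\sqrt{M}/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\e\leq1/(4M)$, to be taken small at the end.
For $j=1,\ldots,M$, put
\[
y_j\coloneqq\frac{j}{2M},\qquad\e_j\coloneqq2^{-j}\e,\qquad z_j\coloneqq y_j+i\e_j,\qquad r_j(x)\coloneqq\frac1{z_j-x},\qquad m_j\coloneqq\frac{\e_j^2}{M}.
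\]
Also, put $y_0\coloneqq0$, $\e_0\coloneqq3$, and $m_0\coloneqq1-\sum_{j\geq1}m_j\geq1/2$.
Let $\Lambda$ consist of the $2M+2$ distinct points $y_j\pm\e_j$ with $0\leq j\leq M$, and give each of $y_j\pm\e_j$ the $\mu$-mass $m_j/2$.
Define
\[
F\coloneqq\sum_{j=1}^M\e_j^{k-1}r_j,\qquad
w(x)\coloneqq\begin{cases}\sum_{j=1}^M|r_j(x)|^2&\text{if }|x|<2,\\ (x^2-1)^{-1}&\text{if }|x|\geq2.\end{cases}
\]
Finally, with $\partial_ju\coloneqq\frac12\big(u(y_j+\e_j)-u(y_j-\e_j)\big)$, define
\[
\tau(u_0\otimes\cdots\otimes u_k)\coloneqq\partial_0u_0\sum_{j=1}^M\sqrt{m_j}\,\prod_{l=1}^k\partial_ju_l.
\]

(i) This follows from $r_j^{[k]}=r_j^{\otimes(k+1)}$, with $c_j=\e_j^{k-1}$.

(ii) Let $e_1,\ldots,e_M$ be the standard basis of $\C^M$ and $\zeta_j\coloneqq((z_j^n)_{n\geq0},e_j)\in\ell^2\oplus\C^M$.
Since $|z_j|^2\leq1/2$, one has $\norm{\zeta_j}^2\leq3$.
Let $\xi(x)$ be the linear functional on $\ell^2\oplus\C^M$ with coefficients $(0,(r_j(x))_j)$ if $|x|<2$ and $((-x^{-n-1})_{n\geq0},0)$ if $|x|\geq2$.
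In both cases, $\xi(x)\zeta_j=r_j(x)$ and $\norm{\xi(x)}^2=w(x)$.
Restrict to the span of the $\zeta_j$, and choose an orthonormal basis there.
Then $\zeta_j$ becomes a finite column and $\xi(x)$ a finite row with $\norm{\xi(x)}^2\leq w(x)$.

Put $s_j\coloneqq\e_jr_j$, so that $|s_j|\leq1$.
Moreover, $|s_j(x)|\leq4M\e_j$ unless $|x-y_j|<1/(4M)$, which happens for at most one $j\geq1$.
Thus $\sum_j|s_j|\leq2$ on $\R$.
With $\top$ denoting the transpose,
\[
F^{[k]}(\bl)=\xi(\lambda_0)\Bigg(\sum_{j=1}^Ms_j(\lambda_1)\cdots s_j(\lambda_{k-1})\,\zeta_j\zeta_j^\top\Bigg)\xi(\lambda_k)^\top.
\]
Take $A_0\coloneqq\xi$ and $A_k\coloneqq\xi^\top$.
If $k=2$, take $A_1\coloneqq\sum s_j\zeta_j\zeta_j^\top$, which has norm at most $6$.
If $k\geq3$, take $A_1\coloneqq\sum s_j\zeta_je_j^\top$ and $A_{k-1}\coloneqq\sum s_je_j\zeta_j^\top$, each of norm at most $2\sqrt3$, and let the remaining factors be the contraction $\operatorname{diag}(s_1,\ldots,s_M)$.

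(iii) Only the integral needs attention.
With $M$ fixed and $\e\searrow0$, one has $w(y_j\pm\e_j)=(2\e_j^2)^{-1}+O(1)$ for $j\geq1$, while $w(\pm3)=1/8$.
Hence $\int w\dd\mu\to1/2+1/8<1$.

(iv) Every $\partial_j$ annihilates constants.
A function supported at one point is annihilated either by $\partial_0$ or by all of $\partial_1,\ldots,\partial_M$.
This proves the first claim.
For the second, put $\sigma^2\coloneqq\sum_{l=0}^2\Var_\mu(u_l)$.
The contribution of the two points $y_j\pm\e_j$ to the variance shows that $m_j|\partial_ju|^2\leq\Var_\mu(u)$.
Since also $|\partial_ju_l|\leq1$,
\[
|\tau(u_0\otimes\cdots\otimes u_k)|\leq|\partial_0u_0|\sum_{j=1}^M\sqrt{m_j}\,|\partial_ju_1|\,|\partial_ju_2|\leq\sqrt2\,\sigma\sum_{j=1}^M\min\bigg\{\sqrt{m_j},\frac{\sigma^2}{\sqrt{m_j}}\bigg\}.
\]
(This step uses $k\geq2$.)
The numbers $\sqrt{m_1},\ldots,\sqrt{m_M}$ form a geometric progression with ratio $1/2$.
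The terms with $\sqrt{m_j}\leq\sigma$ therefore add up to at most $2\sigma$, and so do the others.
The resulting bound is $4\sqrt2\,\sigma^2\leq6\sigma^2$.

(v) A direct computation gives $\partial_jr_n=\e_j/((z_n-y_j)^2-\e_j^2)$.
Thus $\partial_0r_n=3/(z_n^2-9)$ and $\partial_nr_n=-1/(2\e_n)$, while $\partial_jr_n\to0$ as $\e\searrow0$ if $j\notin\{0,n\}$.
Consequently,
\[
\tau(F^{[k]})=\sum_{n,j=1}^M\e_n^{k-1}\,\frac{3}{z_n^2-9}\,\frac{\e_j}{\sqrt M}\,(\partial_jr_n)^k\xrightarrow{\e\searrow0}\frac{(-2)^{-k}}{\sqrt M}\sum_{n=1}^M\frac{3}{y_n^2-9}.
\]
The limit has modulus strictly greater than $2^{-k}\sqrt M/3$.
Any sufficiently small $\e$ therefore gives both (iii) and (v).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.gap}]
Fix the objects of Lemma \ref{lem.block}, and let $R\coloneqq\sup_{\R}w$.

\emph{The tree.}
For a word $v=v_1\cdots v_n$ in the alphabet $\Lambda$, write $|v|\coloneqq n$, $W(v)\coloneqq\sum_iw(v_i)$, and $\mu(v)\coloneqq\prod_i\mu(\{v_i\})$.
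Write $v\preceq v'$ if $v$ is a prefix of $v'$.
The set
\[
\cV\coloneqq\{v:W(v)\leq R\}
\]
contains the empty word and is closed under taking prefixes.
It is finite because $\min_\Lambda w>0$.
Choose $N>\max_{v\in\cV}|v|$, and give $\Omega\coloneqq\Lambda^N$ the product measure.
For $\omega\in\Omega$, the sum $\sum_{v\in\cV,\,v\preceq\omega}w(\omega_{|v|+1})$ is the value of $W$ at the shortest prefix of $\omega$ outside $\cV$, so it exceeds $R$.
Its expectation is $\sum_{v\in\cV}\mu(v)\int w\dd\mu$.
Hence
\begin{equation}\label{eq.wald}
\sum_{v\in\cV}\mu(v)\geq R.
\end{equation}

For $0<\delta<1/2$, define
\[
x_v\coloneqq\sum_{i=1}^{|v|}\delta^{i-1}v_i\in[-6,6],\qquad\theta_v(x)\coloneqq\frac{x-x_v}{\delta^{|v|}},\qquad f_\delta\coloneqq\sum_{v\in\cV}\delta^{k|v|}\,F\circ\theta_v.
\]
Then $\theta_{vs}(x)=(\theta_v(x)-s)/\delta$ for $s\in\Lambda$, and
\begin{equation}\label{eq.fdelta}
f_\delta^{[k]}(\bl)=\sum_{v\in\cV}F^{[k]}(\theta_v(\lambda_0),\ldots,\theta_v(\lambda_k)).
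\end{equation}
From here on, only $\delta$ varies.

\emph{The upper bound.}
By \eqref{eq.fdelta} and Lemmas \ref{lem.sum} and \ref{lem.block}(ii),
\[
\norm{f_\delta^{[k]}}_{h,\R}\leq12\sup_{x\in\R}\sum_{v\in\cV}w(\theta_v(x)).
\]
Fix $x$, and call $v\in\cV$ \emph{active} if $|\theta_v(x)|\leq\delta^{-1/2}$.
If $vs$ is active, then $|\theta_v(x)-s|\leq\delta^{1/2}$.
For $\delta$ small, independently of $x$, this inequality forces $v$ to be active and determines $s$ from $v$.
The active words, if there are any, are thus exactly the prefixes of a single $u\in\cV$.

As $\delta\searrow0$, the following estimates hold uniformly in $x$.
The proper prefixes of $u$ contribute $W(u)+o(1)\leq R+o(1)$ to the sum, since $w$ is continuous at the points of $\Lambda$.
The word $u$ contributes at most $R$.
The inactive words contribute $o(1)$, since $\cV$ is finite and $w$ vanishes at infinity.
Therefore,
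\begin{equation}\label{eq.upper}
\norm{f_\delta^{[k]}}_{h,\R}\leq36R\qquad\text{for all sufficiently small }\delta.
\end{equation}

\emph{The lower bound.}
Let $\omega\in\Omega$ and $v\in\cV$.
As $\delta\searrow0$, one has $\theta_v(x_\omega)\to\omega_{|v|+1}$ if $v\preceq\omega$, and $|\theta_v(x_\omega)|\to\infty$ otherwise.
By \eqref{eq.fdelta} and Lemma \ref{lem.block}(i), the functions
$\Phi_\delta(\omega^0,\ldots,\omega^k)\coloneqq f_\delta^{[k]}(x_{\omega^0},\ldots,x_{\omega^k})$
on the finite set $\Omega^{k+1}$ converge to
\[
\Phi\coloneqq\sum_{v\in\cV}\sum_{j=1}^Mc_j\,r_{j,v}^{\otimes(k+1)},\qquad\text{where}\quad r_{j,v}(\omega)\coloneqq1_{\{v\preceq\omega\}}\,r_j(\omega_{|v|+1}).
\]
For $g\colon\Omega\to\C$, $v\in\cV$, and $s\in\Lambda$, let $E_vg(s)$ be the conditional mean of $g$ given $vs\preceq\omega$.
Define a linear functional by
\[
T(g_0\otimes\cdots\otimes g_k)\coloneqq\sum_{v\in\cV}\mu(v)\,\tau(E_vg_0\otimes\cdots\otimes E_vg_k).
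\]
The number $\sum_{|v|=n}\mu(v)\Var_\mu(E_vg)$ is the squared $L^2$ norm of the $(n+1)^{\text{st}}$ martingale difference of $g$ for the coordinate filtration.
Hence $\sum_{v\in\cV}\mu(v)\Var_\mu(E_vg)\leq1$ if $|g|\leq1$.
By Lemma \ref{lem.block}(iv), $T$ has norm at most $18$ on the projective tensor power of $\ell^\infty(\Omega)$.
In particular,
\begin{equation}\label{eq.Tbound}
|T(\Phi_\delta)|\leq18\,\norm{f_\delta^{[k]}}_{\wedge,[-6,6]}.
\end{equation}
Now let $v,v'\in\cV$.
The function $E_vr_{j,v'}$ equals $r_j|_\Lambda$ if $v=v'$, is supported at one point if $v$ is a proper prefix of $v'$, and is constant in all other cases.
By Lemma \ref{lem.block}(iv), only the pairs with $v=v'$ contribute to $T(\Phi)$.
Thus Lemma \ref{lem.block}(v) and \eqref{eq.wald} give
\[
|T(\Phi)|=|\tau(F^{[k]})|\sum_{v\in\cV}\mu(v)\geq2^{-k}R\sqrt M/3.
\]
By \eqref{eq.Tbound}, $\liminf_{\delta\searrow0}\norm{f_\delta^{[k]}}_{\wedge,[-6,6]}\geq2^{-k}R\sqrt M/54$.
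In view of \eqref{eq.upper} and $36\cdot54<2^{11}$, the function $f\coloneqq f_\delta/(36R)$ works for small $\delta$.
\end{proof}

\section{Application to functional calculus calculus}\label{sec.app}

In this section, $\eta_t$ is a smooth probability density supported in $[-t,t]$, and $C^k(\R)$ has the topology given by the seminorms $\norm{\cdot}_{k,r}$.
Polynomials are dense in this topology.

\subsection{The space \texorpdfstring{$HC^k(\R)$}{HCk(R)}}

Mollification is used to prove density of polynomials in \cite[\S4.1]{N26}.
Combined with a localization argument, it works under the purely local hypothesis \eqref{eq.local}.

\begin{proposition}\label{prop.HC}
For $f\in C^k(\R)$, the following are equivalent.
\begin{enumerate}
\item $f\in HC^k(\R)$.
\item $f$ satisfies \eqref{eq.local}.
\item There are polynomials $p_n\to f$ in $C^k(\R)$ with $\norm{(f-p_n)^{[k]}}_{h,[-r,r]}\to0$ for all $r>0$.
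\end{enumerate}
Moreover, $HC^k(\R)$ is a Fr\'echet space containing $C^{k+1}(\R)$.
\end{proposition}

\begin{proof}
Divided differences of polynomials are polynomials, so (iii) implies (i).
If $P$ is a polynomial in $k+1$ variables, Taylor expansion gives $\norm{P-P(x,\ldots,x)}_{\wedge,[x-\delta,x+\delta]}=O(\delta)$.
Since $f^{[k]}(x,\ldots,x)=f^{(k)}(x)/k!$, approximation shows that (i) implies (ii).

Assume (ii), and fix $J=[-r,r]$ and $\e>0$.
By compactness, there is a $\delta>0$ such that, for each $x\in J$, the function $f^{[k]}$ is within $\e$ of a constant in $\norm{\cdot}_{h,[x-3\delta,x+3\delta]}$.
For $0<t\leq\delta$, let $g_t\coloneqq f*\eta_t-f$.
By \eqref{eq.dd},
\[
g_t^{[k]}(\bl)=\int_{\R}\eta_t(s)\big(f^{[k]}(\lambda_0-s,\ldots,\lambda_k-s)-f^{[k]}(\bl)\big)\dd s.
\]
The constants cancel, so $\norm{g_t^{[k]}}_{h,[x-2\delta,x+2\delta]}\leq2\e$ for all $x\in J$.

For $n\in\mathbb{Z}$, put $J_n\coloneqq J\cap[n\delta,(n+1)\delta)$ and $J_n'\coloneqq J_{n-1}\cup J_n\cup J_{n+1}$.
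Let $U\coloneqq\bigcup_nJ_n\times(J_n')^k$.
If $x\in J_n$, then $J_n'\subseteq[x-2\delta,x+2\delta]$.
The sets $J_n'$ are disjoint as $n$ runs through a residue class modulo $3$, so Lemma \ref{lem.sum} yields
\[
\norm{1_U\,g_t^{[k]}}_{h,J}\leq6\e\qquad(0<t\leq\delta).
\]
The set $J^{k+1}\setminus U$ is a finite disjoint union of boxes $J_{n_0}\times\cdots\times J_{n_k}$, each having $|n_0-n_l|\geq2$ for some $l$.
Choose $\chi\in C_c^\infty(\R)$ with $\chi(s)=1/s$ for $\delta\leq|s|\leq2r$.
On such a box, the recursion for divided differences reads
\[
g_t^{[k]}(\bl)=\chi(\lambda_0-\lambda_l)\Big(g_t^{[k-1]}\big((\lambda_i)_{i\neq l}\big)-g_t^{[k-1]}\big((\lambda_i)_{i\neq0}\big)\Big).
\]
The first factor has finite projective norm by Fourier inversion.
The second tends to zero in $\norm{\cdot}_{\wedge,J}$ as $t\searrow0$, by Lemma \ref{lem.fourier}, because $g_t\to0$ in $C^k(\R)$.
Hence $\norm{g_t}_{k,r}+\norm{g_t^{[k]}}_{h,J}\leq7\e$ for small $t$.
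Approximate the smooth function $f*\eta_t$ by a polynomial $p$ in $\norm{\cdot}_{k+1,r+1}$.
By Lemma \ref{lem.fourier} again, one can arrange that $\norm{f-p}_{k,r}+\norm{(f-p)^{[k]}}_{h,J}\leq8\e$.
Taking $r=n$ and $\e=1/n$ proves (iii).

The last approximation also shows that $C^{k+1}(\R)\subseteq HC^k(\R)$.
Finally, a Cauchy sequence $(f_n)$ in $HC^k(\R)$ has a limit $f$ in $C^k(\R)$, and $f_n^{[k]}\to f^{[k]}$ pointwise.
Lower semicontinuity gives $\norm{(f_n-f)^{[k]}}_{h,J}\to0$ for every $J$, which proves completeness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.strict}]
Fix a nondegenerate compact interval $J$.
If $g(x)=s^{-k}f(sx+t)$ with $s>0$, then $g^{[k]}(\bl)=f^{[k]}(s\lambda_0+t,\ldots,s\lambda_k+t)$.
Theorem \ref{thm.gap} therefore supplies smooth functions $g_M$ with $\norm{g_M^{[k]}}_{h,\R}\leq1$ and $\norm{g_M^{[k]}}_{\wedge,J}\to\infty$.
Subtracting Taylor polynomials, we may assume that $g_M^{(j)}(0)=0$ for $j<k$.
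Since $|g_M^{(k)}|\leq k!$, the sequence $(g_M)$ is then bounded in $HC^k(\R)$.

For $n\in\N$, the set $\{f\in HC^k(\R):\norm{f^{[k]}}_{\wedge,J}\leq n\}$ is closed, convex, and balanced.
If it had an interior point, it would be a neighborhood of zero and would absorb the sequence $(g_M)$, which is impossible.
The union of these sets over all $n$ and all $J$ with rational endpoints is thus meager.
The remaining assertions follow from \eqref{eq.ipd} and Baire's theorem.
\end{proof}

\begin{proposition}\label{prop.proper}
$HC^k(\R)\neq C^k(\R)$.
\end{proposition}

\begin{proof}
Otherwise, the open mapping theorem gives $C$ and $r$ with $\norm{f^{[k]}}_{h,[-1,1]}\leq C\norm{f}_{k,r}$ for all $f\in C^k(\R)$.
For $0<\e\leq1$, let $g_\e(x)\coloneqq\sqrt{x^2+\e^2}$ and $f_\e(x)\coloneqq x^{k-1}g_\e(x)=\e^kf_1(x/\e)$.
As $f_1^{(k)}$ is bounded, so is $\e\mapsto\norm{f_\e}_{k,r}$.
The product rule for divided differences gives $f_\e^{[k]}(s,0,\ldots,0,t)=g_\e^{[1]}(s,t)$.
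Hence $\norm{g_\e^{[1]}}_{h,[-1,1]}$ is bounded in $\e$.
The identity $g(a)-g(b)=g^{[1]}(a,b)\sh(a-b)$ extends from polynomials to $HC^1(\R)$ by Proposition \ref{prop.HC}.
Applying it to $g_\e$ and letting $\e\searrow0$ shows that $a\mapsto|a|$ is Lipschitz on the self-adjoint contractions in $B(\ell^2)$.
This is false by \cite{Kato}.
\end{proof}

\subsection{Higher derivatives in symmetrically normed ideals}

For a polynomial $p$, an integer $j\geq1$, and $c\in\cA_{\sa}$, define a bounded $j$-linear map $d^jp(c)\colon\cI_{\sa}^j\to\cI$ by
\[
d^jp(c)[b_1,\ldots,b_j]\coloneqq\sum_{\pi\in S_j}p^{[j]}(c,\ldots,c)\sh[b_{\pi(1)},\ldots,b_{\pi(j)}].
\]
The $j^{\text{th}}$ divided difference of $x^n$ is the sum of all monomials of degree $n-j$.
Expanding powers therefore shows that $p_{a,\cI}$ is smooth with $D^jp_{a,\cI}(b)=d^jp(a+b)$.
It also shows that $d^jp$ is Lipschitz on bounded subsets of $\cA_{\sa}$.

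The implication (i)$\Rightarrow$(ii) below is the polynomial approximation argument of \cite{DK,N26}.
Requiring control only over divided differences is suggested at the end of \cite[\S4.2]{N26}.
The reverse implication identifies exactly what this method can reach.

\begin{theorem}[A fixed ideal]\label{thm.fixed}
For $f\in C^k(\R)$, the following are equivalent.
\begin{enumerate}
\item There are polynomials $p_n\to f$ in $C^k(\R)$ such that $(d^kp_n)$ converges uniformly on bounded subsets of $\cA_{\sa}$.
\item $f$ is $C^k$ on $\cI$, and $a\mapsto G_f(a)\coloneqq D^kf_{a,\cI}(0)$ is uniformly continuous on bounded subsets of $(\cA_{\sa},\norm{\cdot})$.
\end{enumerate}
In this case, $D^kf_{a,\cI}(b)=G_f(a+b)=\lim_nd^kp_n(a+b)$.
\end{theorem}

\begin{proof}
Assume (i).
For $1\leq j<k$, Theorem \ref{thm.control} and Lemma \ref{lem.fourier} show that $(d^jp_n)$ also converges uniformly on bounded sets.
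Thus the derivatives of $(p_n)_{a,\cI}$ of orders $1,\ldots,k$ converge uniformly on bounded subsets of $\cI_{\sa}$.
Since $(p_n)_{a,\cI}(0)=0$, so do the maps themselves, by the mean value inequality.
Their limit is $f_{a,\cI}$ because $p_n(c)\to f(c)$ in $\cA$ for all $c\in\cA_{\sa}$.
The theorem on termwise differentiation shows that $f_{a,\cI}$ is $C^k$ and gives the stated formula.
On bounded sets, $G_f$ is a uniform limit of Lipschitz maps, so (ii) holds.

Assume (ii), and let $f_t\coloneqq f*\eta_t$.
Approximating $f_t$ by polynomials in $C^{k+1}(\R)$ shows, by Theorem \ref{thm.control} and Lemma \ref{lem.fourier}, that $f_t$ satisfies (i) and hence (ii).
For $g\in\{f,f_t\}$, $c\in\cA_{\sa}$, $b\in\cI_{\sa}^k$, and $u>0$, the fundamental theorem of calculus gives
\[
u^{-k}\sum_{S\subseteq\{1,\ldots,k\}}(-1)^{k-|S|}g\Big(c+u\sum_{l\in S}b_l\Big)=\int_{[0,1]^k}G_g\Big(c+u\sum_{l=1}^k\theta_lb_l\Big)[b]\dd\theta.
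\]
Insert $f_t(c')=\int\eta_t(s)f(c'-s)\dd s$ on the left, and let $u\searrow0$.
The result is
\[
G_{f_t}(c)=\int_{\R}\eta_t(s)\,G_f(c-s)\dd s.
\]
Hence $G_{f_t}\to G_f$ uniformly on bounded sets as $t\searrow0$, while $f_t\to f$ in $C^k(\R)$.
To obtain (i), choose $p_n$ with $\norm{p_n-f_{1/n}}_{k,n}\leq1/n$ and $\sup_{\norm{c}\leq n}\norm{d^kp_n(c)-G_{f_{1/n}}(c)}\leq1/n$.
\end{proof}

\begin{corollary}[Haagerup case]\label{cor.suff}
Every $f\in HC^k(\R)$ is $C^k$ on $\cI$ and satisfies \eqref{eq.formula}.
\end{corollary}

\begin{proof}
By Theorem \ref{thm.control}, the polynomials from Proposition \ref{prop.HC}(iii) satisfy Theorem \ref{thm.fixed}(i).
By Definition \ref{def.LFC}, $\lim_nd^kp_n(a+b)$ is given by the right-hand side of \eqref{eq.formula}.
\end{proof}

\begin{corollary}[Subhomogeneous case]\label{cor.subhom}
If $\cI$ is a closed, subhomogeneous ideal, then every $f\in C^k(\R)$ is $C^k$ on $\cI$.
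\end{corollary}

\begin{proof}
Let $n$ bound the dimensions of the irreducible representations of $\cI$.
Each such representation $\rho$ extends to a unital representation of $\cA$ on the same space.
For a polynomial $Q$,
\[
\rho(Q(\ba)\sh b)=\sum_{\bl}Q(\bl)\,P_{\lambda_0}^{\rho(a_0)}\rho(b_1)\cdots\rho(b_k)P_{\lambda_k}^{\rho(a_k)},
\]
and the sum has at most $n^{k+1}$ nonzero terms.
Irreducible representations determine the norm of $\cI$.
Thus $\norm{Q(\ba)\sh b}\leq n^{k+1}\sup_{[-r,r]^{k+1}}|Q|\prod_l\norm{b_l}$ when $\max_l\norm{a_l}\leq r$.
By \eqref{eq.dd}, any polynomials converging to $f$ in $C^k(\R)$ satisfy Theorem \ref{thm.fixed}(i).
\end{proof}

For $\cI=\cA=\mathrm{M}_n\coloneqq\mathrm{M}_n(\C)$, the same argument recovers the Daletskii--Krein formula
\begin{equation}\label{eq.DK}
D^kf_{\mathrm{M}_n}(c)[b_1,\ldots,b_k]=\sum_{\pi\in S_k}\sum_{\bl\in\sigma(c)^{k+1}}f^{[k]}(\bl)\,P_{\lambda_0}^cb_{\pi(1)}P_{\lambda_1}^c\cdots b_{\pi(k)}P_{\lambda_k}^c.
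\end{equation}

\begin{remark}[Earlier results]
Suppose that $\alpha$ controls polynomial LFC in $\cI\neq\{0\}$ and $f\in C_\alpha^k(\R)$.
Choose polynomials $p_n$ converging to $f$ in the defining seminorms with integer $r$.
Then $(d^jp_n)$ is uniformly Cauchy on bounded sets for $1\leq j\leq k$.
For a nonzero positive $b\in\cI$ and $x\in\R$, one has $d^jp_n(x1)[b,\ldots,b]=p_n^{(j)}(x)\,b^j$, so $p_n\to f$ in $C^k(\R)$.
Thus Theorem \ref{thm.fixed} contains Theorem \ref{thm.known}.
For the Schatten classes with exponent in $(1,\infty)$, the estimates of \cite{PST} verify Theorem \ref{thm.fixed}(i) for all $f\in C^k(\R)$.
This recovers the smoothness at bounded operators proved by C.~Le~Merdy and A.~Skripka \cite{LMS}.
\end{remark}

\subsection{Closed ideals and the converse}

Necessity uses only the scalar base points $a=x1$.

\begin{proposition}\label{prop.nec}
Let $\cI$ be a nonzero closed ideal and $f\colon\R\to\C$ be continuous.
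Suppose that, for each $x\in\R$, the map $f_{x1,\cI}$ is $C^k$ in a neighborhood of zero.
Then $f\in C^k(\R)$.
If $\cI$ is not subhomogeneous, then $f$ also satisfies \eqref{eq.local}.
\end{proposition}

\begin{proof}
Let $\rho$ be an irreducible representation of $\cI$, and let $H$ be an $n$-dimensional subspace of its Hilbert space.
The elements $y\in\cI$ such that $H$ reduces $\rho(y)$ form a $C^*$-subalgebra $\cB$, and $q(y)\coloneqq\rho(y)|_H$ defines a $*$-homomorphism $q\colon\cB\to\mathrm{M}_n$.
Kadison's transitivity theorem \cite[Thm.\ 2.7.5]{Ped79} says that every self-adjoint operator on $H$ equals $\rho(y)|_H$ for some $y\in\cI_{\sa}$.
Such a $y$ lies in $\cB$.
Truncating $y$ by functional calculus, we see that each self-adjoint matrix has a self-adjoint preimage of the same norm.

The function $s\mapsto f(x+s)-f(x)$ vanishes at zero.
Hence $f_{x1,\cI}$ maps $\cB_{\sa}$ into $\cB$, and
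\begin{equation}\label{eq.quot}
q(f_{x1,\cI}(y))=f(x1+q(y))-f(x)1\qquad(y\in\cB_{\sa}).
\end{equation}
Take $n=1$ and $y\in\cB_{\sa}$ with $q(y)=1$.
Then $f(x+s)-f(x)=q(f_{x1,\cI}(sy))$, so $f$ is $C^k$ near $x$.

Now suppose that $\cI$ is not subhomogeneous, so that every $n$ is available.
Fix $x$.
For small $\delta>0$, put
\[
\kappa(\delta)\coloneqq\sup\big\{\norm{D^kf_{x1,\cI}(y)-D^kf_{x1,\cI}(0)}:y\in\cI_{\sa},\ \norm{y}\leq\delta\big\}.
\]
By hypothesis, $\kappa(\delta)\to0$ as $\delta\searrow0$.
Differentiate \eqref{eq.quot}, and lift the base point and the directions with their norms preserved.
This gives
\begin{equation}\label{eq.unif}
\norm{D^kf_{\mathrm{M}_n}(c)-D^kf_{\mathrm{M}_n}(x1)}\leq\kappa(\delta)\qquad\big(n\in\N,\ c\in(\mathrm{M}_n)_{\sa},\ \norm{c-x1}\leq\delta\big).
\end{equation}

It remains to undo the symmetrization in \eqref{eq.DK}, which a standard block-matrix device accomplishes.
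Let $\varphi\coloneqq f^{[k]}-f^{(k)}(x)/k!$, let $E\subseteq[x-\delta,x+\delta]$ be finite, and take $H_l$, $c_l$, and $T_l$ from Lemma \ref{lem.matrix}.
On $H_0\oplus\cdots\oplus H_k\cong\C^n$, set $c\coloneqq c_0\oplus\cdots\oplus c_k$.
Let $b_l$ be the self-adjoint contraction with $T_l$ in block $(l-1,l)$, $T_l^*$ in block $(l,l-1)$, and zeros elsewhere.
By \eqref{eq.DK},
\[
\big(D^kf_{\mathrm{M}_n}(c)-D^kf_{\mathrm{M}_n}(x1)\big)[b_1,\ldots,b_k]=\sum_{\pi\in S_k}\sum_{\bl\in E^{k+1}}\varphi(\bl)\,P_{\lambda_0}^cb_{\pi(1)}\cdots b_{\pi(k)}P_{\lambda_k}^c.
\]
The projections are block diagonal, and $b_l$ connects only the blocks $l-1$ and $l$.
Consequently, only the identity permutation contributes to block $(0,k)$, and that block is the operator in Lemma \ref{lem.matrix}.
By \eqref{eq.unif}, $\norm{\varphi}_{h,E}\leq\kappa(\delta)$.
Taking the supremum over $E$ proves \eqref{eq.local}.
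\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.main} and \ref{thm.dichotomy}]
In Theorem \ref{thm.main}, the implication (i)$\Rightarrow$(ii) and formula \eqref{eq.formula} are Corollary \ref{cor.suff}.
The implication (ii)$\Rightarrow$(iii) is trivial, (iii)$\Rightarrow$(iv) is Proposition \ref{prop.nec}, and (iv)$\Rightarrow$(i) is Proposition \ref{prop.HC}.

The subhomogeneous case of Theorem \ref{thm.dichotomy} follows from Corollary \ref{cor.subhom} and the first assertion of Proposition \ref{prop.nec}.
The other case follows from Theorem \ref{thm.main} and Proposition \ref{prop.proper}.
\end{proof}

\phantomsection
\end{document}
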